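\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\q}{\mathbb{H}}
\newcommand{\oc}{\mathbb{O}}
\newcommand{\cS}{\mathbb{S}}
\newcommand{\Ac}{A_{\C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The Bieberbach inequality for large indices]{The Bieberbach inequality for large indices\\ over quaternions and octonions}
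\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the slice regular power series $f(x)=x+\sum_{n\ge2}x^na_n$ that are injective on the unit ball of the quaternions or of the octonions. The Bieberbach conjecture for these series asks whether $|a_n|\le n$. It is known under further hypotheses, such as preservation of a slice or starlikeness. Assuming only injectivity, we prove that each series satisfies the conjectured inequality for all but finitely many $n$. More precisely, $\limsup_n|a_n|/n\le1$, and equality holds only for the Koebe functions. The main tool is a minimum principle for the pairs of zeros of a normal function depending on a parameter in the complexified algebra.
\end{abstract}

\maketitle

\section{Introduction}

Over a non--commutative algebra, power series with coefficients on the right generate the slice regular functions. These were introduced on the quaternions by Gentili and Struppa \cite{GeSt}, and on real alternative $^*$-algebras by Ghiloni and Perotti \cite{GhPe1}. In \cite{GhPe2} the latter authors determined where such series converge and proved Cauchy estimates for their coefficients. In one complex variable, the deepest information on the coefficients comes instead from the geometry of the sum: by de Branges' theorem \cite{dB}, an injective holomorphic function $z+\sum_{n\ge2}a_nz^n$ on the unit disc satisfies $|a_n|\le n$, as conjectured by Bieberbach. This leads to the following problem.
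\medskip

\noindent
\textsc{Question:} \emph{If the series $x+\sum_{n\ge2}x^na_n$ is injective on the unit ball of the algebra, is it true that $|a_n|\le n$?}
\medskip

The quaternionic problem was studied by Gal, Gonz\'alez-Cervantes and Sabadini \cite{GGS} for functions preserving a slice, to which the complex theory applies. Under the same hypothesis, growth, distortion and covering theorems were obtained by Ren and Wang \cite{RW} and, over the octonions, by Wang \cite{W}. Xu and Ren \cite{XR} proved the inequality for slice starlike functions and answered some variants of the question in the negative. Gori and Vlacci \cite{GV} treated starlike and convex classes. For a general injective series these methods are not available. Its restriction to a slice takes values in $\C^2$ or $\C^4$, so it is not a univalent function in the classical sense, and slice regularity is not preserved by composition.

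In this paper we answer the question in the affirmative, for every injective series, at all sufficiently large indices.

\textit{Throughout, $A$ is the algebra $\q$ of quaternions or the algebra $\oc$ of octonions, with its usual conjugation $x\mapsto x^c$ and its euclidean norm.} These are the non--commutative algebras that coincide with their quadratic cone \cite{GhPe1}. We denote by $\B$ the open unit ball of $A$, by $\cS$ the sphere of square roots of $-1$, and by $\C_I$ the subalgebra generated by $I\in\cS$.

\begin{definition}
Let $\U$ be the set of injective functions $f:\B\to A$ of the form $f(x)=\sum_{n\ge1}x^na_n$, with $a_n\in A$ and $a_1=1$. For $f\in\U$, we set
\[
M(f,r):=\max_{|x|=r}|f(x)|,\qquad \tau(f):=\limsup_{r\to1}\,(1-r)^2M(f,r).
\]
We call $f$ a \emph{Koebe function} if $a_n=nv^{n-1}$ for all $n$, for some $v\in A$ with $|v|=1$.
\end{definition}

Our main result is the following.

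\begin{theorem}\label{main}
Let $f\in\U$. The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] $\limsup_{n\to\infty}|a_n|/n=\tau(f)\le1$.
\item[$(\mathrm{ii})$] $\tau(f)=1$ if and only if $f$ is a Koebe function.
\end{itemize}
In particular, there exists $n_0=n_0(f)$ such that $|a_n|\le n$ for every $n\ge n_0$.
\end{theorem}

The constant is sharp, since $x(1-x)^{-2}$ belongs to $\U$. The complex counterpart of Theorem~\ref{main} is due to Hayman \cite{H1}. Our proof also gives an estimate that is uniform in $f$.

\begin{theorem}\label{uniform}
For each $\eps>0$ there exists $K>0$ with the following property. If $f\in\U$ and $M(f,e^{-1/n})$ is attained at a point whose distance from $\R$ is at least $K/n$, then $|a_n|\le(1+\eps)n$.
\end{theorem}

These results do not settle the whole conjecture, because $n_0$ depends on $f$. Moreover, unlike Hayman, we do not prove that $|a_n|/n$ converges.

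The classical proofs rest on the area method. We replace it by the minimum principle of Sect.~\ref{sec:min}, which gives an inequality for pairs of zeros. On a slice it is a form of Goluzin's distortion inequality (see \cite[Ch.~4]{D}). Applying the maximum principle to a function of two points is a familiar device in geometric analysis, see \cite{An}. Here the two points are zeros of a normal function, and what makes the device work is that their gradients with respect to a complex parameter are isotropic. In Sect.~\ref{sec:max} we prove that only the Koebe functions have maximal growth. In Sect.~\ref{sec:coeff} we rescale $f$ near a point of maximum modulus. The division into major and minor arcs and the passage to a half--plane follow Hayman \cite{H1,H2}. The new point is that injectivity forces the rescaled limits to be planar, so that de Branges' theorem applies to them.

\section{Preliminary results}

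\subsection*{Spheres and zeros}
Let $\Ac=A\otimes_\R\C$. We write its elements as $Z=\Re Z+i\,\Im Z$, with $\Re Z,\Im Z\in A$, and we identify $\C$ with $\C\cdot1\subset\Ac$. Let $\la\cdot,\cdot\ra$ be the complex bilinear extension of the scalar product of $A$, and set
\[
N(Z):=\la Z,Z\ra=ZZ^c,\qquad |Z|^2:=|\Re Z|^2+|\Im Z|^2 .
\]
We call $Z$ \emph{isotropic} if $N(Z)=0$. For $v\ne0$ in $A$, the elements $Iv$ with $I\in\cS$ are exactly the vectors orthogonal to $v$ of length $|v|$. Hence
\[
\Sigma(Z):=\{\Re Z+I\,\Im Z\mid I\in\cS\}=\{c\in A\mid N(Z-c)=0\}.
\]
We put $\|Z\|:=\max_{c\in\Sigma(Z)}|c|$, so that $|Z|\le\|Z\|\le\sqrt2\,|Z|$.

Let $\D\subset\C$ be the unit disc and let $\D^+$ be its open upper half. A series $f(x)=\sum_nx^na_n$ on $\B$ is induced by the stem function $F(z)=\sum_nz^na_n$ on $\D$; that is,
\[
f(\alpha+I\beta)=\Re F(z)+I\,\Im F(z)\qquad(z=\alpha+i\beta).
\]
Thus $f$ maps $\alpha+\beta\,\cS$ onto $\Sigma(F(z))$, and $M(f,r)=\max_{|z|=r}\|F(z)\|$. This description of the values of $f$ through the zeros of $N(F-c)$ is also used in \cite{BW}.

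The function $f$ is injective if and only if the spheres $\Sigma(F(z))$ with $\Im z\ge0$ are pairwise disjoint and $\Im F\ne0$ on $\D^+$. This condition is preserved if $F$ is composed on the right with a real automorphism of $\D$, or on the left with a euclidean similarity of $A$.

\textit{From now on, $f\in\U$ and $F$ is its stem function.}

\begin{lemma}\label{lem:zeros}
The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] $N(F(z)-F(w))\ne0$ if $z\ne w$, and $N(F')$ has no zeros.
\item[$(\mathrm{ii})$] For $c\in A$ and $\sigma\ge0$, the function $N(F-c)+\sigma$ has at most one zero in $\D^+$, counted with multiplicity.
\item[$(\mathrm{iii})$] For $c\in A$, the zeros of $N(F-c)$, counted with multiplicity, are either none or a single pair $z,\overline z$.
\end{itemize}
\end{lemma}
\begin{proof}
If $F(z)-F(w)$ is isotropic, then $0\in\Sigma(F(z)-F(w))$. So $f$ takes the same value at the points of some slice $\C_I$ corresponding to $z$ and $w$, and $z=w$. Therefore the holomorphic function $N(F(z)-F(w))/(z-w)^2$ can vanish only on the diagonal, where it equals $N(F')\not\equiv0$. Its zeros would then be isolated, which is impossible in two variables. This proves $(\mathrm{i})$.

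Suppose that $N(F-c)+\sigma$ vanishes at two distinct points $z,w\in\D^+$. The pairs $(c',s)\in A\times\R$ such that $N(F)-2\la F,c'\ra+s$ vanishes at $z$ and $w$ are defined by four real affine equations. Since $\dim(A\times\R)\ge5$, they include a line through $(c,|c|^2+\sigma)$, along which $c'$ is not constant. On this line $s-|c'|^2$ takes the value $\sigma\ge0$ and tends to $-\infty$, so it vanishes somewhere. There $c'$ belongs to both $\Sigma(F(z))$ and $\Sigma(F(w))$, a contradiction. A multiple zero would split into distinct zeros after a small increase of $\sigma$. This proves $(\mathrm{ii})$.

Point $(\mathrm{iii})$ follows from $(\mathrm{ii})$, from the disjointness of the spheres and, at real zeros, from $N(F')\neq 0$.
\end{proof}

\subsection*{The reciprocal function}
The function $N(F)$ vanishes only at $0$. We define
\[
G(z):=\frac{F(z)^c}{N(F(z))}=\frac1z+b_0+b_1z+b_2z^2+\cdots\qquad(b_k\in A).
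\]
A direct computation gives $N(G)=1/N(F)$ and, for $c\in A\setminus\{0\}$,
\[
N(G-c)=\frac{|c|^2N(F-c^{-1})}{N(F)},\qquad
N(G(z)-G(w))=\frac{N(F(z)-F(w))}{N(F(z))N(F(w))}.
\]
Hence $\Sigma(G(z))$ is the image of $\Sigma(F(z))$ under $c\mapsto c^{-1}$, and Lemma~\ref{lem:zeros} holds for $G$ on $\D\setminus\{0\}$, with the same proof of $(\mathrm{ii})$ and $(\mathrm{iii})$. By Rouch\'e's theorem, $f$ maps $\{|x|<1/2\}$ onto a neighborhood of $0$. By injectivity, $G(z)-1/z$ is then bounded on $\D$.

Define $u:A\to[0,\infty)$ by $u(c):=r+r^{-1}-2$ if $N(G-c)$ has a zero of modulus $r$, and $u(c):=0$ if it has no zeros. By Rouch\'e's theorem, $u$ is continuous. Moreover, $u(0)=0$.

\section{A minimum principle for pairs of zeros}\label{sec:min}

\subsection{The main inequality}
We now allow the parameter $c$ to be complex. Let $\V$ be the set of triples $(X,w_1,w_2)\in\Ac\times\C^2$, with $\Re w_j>0$, such that $z_1=e^{-w_1}$ and $z_2=e^{-w_2}$ are zeros of $N(G-X)$. If $z_1=z_2$, we require this zero to be multiple. On $\V$ we set
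\[
y_j:=\Re w_j,\qquad \vt:=\Im(w_1+w_2),\qquad \omega:=2\,|\sin(\vt/2)|\sqrt{\sinh y_1\sinh y_2}.
\]
The set $\V$ is closed in $\{y_1>0,\,y_2>0\}$. It is invariant under complex conjugation, under the exchange of $w_1$ and $w_2$, and under the addition of $2\pi i$ to either $w_j$. In particular, we may always assume $0\le\vt<2\pi$.

If $\Im X=0$, then $\vt\in2\pi\Z$ by Lemma~\ref{lem:zeros}$(\mathrm{iii})$. Furthermore,
\begin{equation}\label{eq:bdd}
|\Re X-\Re G(z_j)|=|\Im X-\Im G(z_j)|.
\end{equation}
Therefore a subset of $\V$ on which $|\Im X|$ is bounded, and on which $y_1,y_2,\vt$ range in compact sets, is relatively compact modulo $(w_1,w_2)\mapsto(w_1+2\pi i,w_2-2\pi i)$. It follows that $|\Im X|$ has a positive lower bound when $(y_1,y_2,\vt)$ ranges in a compact subset of $(0,\infty)^2\times(0,2\pi)$.

\begin{theorem}\label{thm:min}
The following assertions hold.
\begin{itemize}
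\item[$(\mathrm{i})$] $|\Im X|\ge\omega$ on $\V$.
\item[$(\mathrm{ii})$] If $|\Im X|\ge\Lambda\,\omega$ at the points of $\V$ with $\max(y_1,y_2)=Y$, then the same inequality holds at those with $\max(y_1,y_2)\le Y$.
\end{itemize}
\end{theorem}

The proof relies on two lemmas. Let $S$ and $T$ be positive smooth functions on two intervals, and define
\begin{equation}\label{eq:Psi}
\Psi:=\log|\Im X|-\log S(\vt)-\tfrac12\log T(y_1)-\tfrac12\log T(y_2).
\end{equation}
We use the notation
\begin{gather*}
\rho:=|\Im X|,\qquad \nu:=\frac{\Im X}{\rho},\qquad k:=\frac{S'}{S}(\vt),\\
\gamma_j:=\frac{T'}{2T}(y_j)-ik,\qquad q_j:=\frac{S''}{S}(\vt)+\frac{T''}{4T}(y_j).
\end{gather*}
Along a holomorphic curve in $\V$ with parameter $t$ and tangent vector $(\dot X,\dot w_1,\dot w_2)$, we have
\begin{align}
2\,\partial_t\Psi&=\frac{\la\nu,\dot X\ra}{i\rho}-\gamma_1\dot w_1-\gamma_2\dot w_2,\label{eq:first}\\
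4\,\partial_t\partial_{\bar t}\Psi&=\frac{|\dot X|^2-2|\la\nu,\dot X\ra|^2}{\rho^2}+2\sum_{j=1}^2\big(|\gamma_j|^2-q_j\big)|\dot w_j|^2+k'\,|\dot w_1-\dot w_2|^2.\label{eq:second}
\end{align}
Indeed, the last three terms of \eqref{eq:Psi} contribute $-k'|\dot w_1+\dot w_2|^2-\sum_j(T'/2T)'(y_j)|\dot w_j|^2$ to \eqref{eq:second}. One then uses the parallelogram law and the identities $k'=S''/S-k^2$ and $(T'/2T)'=T''/(2T)-2(T'/2T)^2$.

\begin{lemma}\label{lem:nomin}
Suppose that $k'\le0$, $T'>0$ and $q_1,q_2>0$. Then $\Psi$ has no local minimum on $\V\cap\{\Im X\ne0\}$.
\end{lemma}
\begin{proof}
Suppose that there is one. Note that $\gamma_j\ne0$. It suffices to find a holomorphic curve in $\V$ through the minimum point such that
\begin{equation}\label{eq:curve}
\dot X=2i\rho\,\nu,\qquad \gamma_1\dot w_1=\gamma_2\dot w_2=1,
\end{equation}
because \eqref{eq:second} is then at most $-2\sum_jq_j|\dot w_j|^2<0$. Put $\xi_j:=X-G(z_j)$. In this proof, primes on $G$ denote derivatives with respect to $w=-\log z$.

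\emph{Case $z_1\ne z_2$.} The vectors $\xi_j$ are isotropic and $2\la\xi_1,\xi_2\ra=-N(G(z_1)-G(z_2))\ne0$. So they are linearly independent, and $\V$ is locally the manifold $N(\xi_1)=N(\xi_2)=0$. By \eqref{eq:first}, there are Lagrange multipliers $\mu_j\in\C$ with
\[
\frac{\nu}{i\rho}=\mu_1\xi_1+\mu_2\xi_2,\qquad \gamma_j=\mu_j\la\xi_j,G'(z_j)\ra .
\]
Hence $\la\xi_j,G'(z_j)\ra\ne0$. Locally, each $w_j$ is then a holomorphic function of $X$, with isotropic gradient $\nabla w_j=\xi_j/\la\xi_j,G'(z_j)\ra$. The vectors $v_j:=\gamma_j\nabla w_j$ are isotropic and their sum is $\nu/(i\rho)$. Since $\la v_1-v_2,v_1+v_2\ra=0$, we get $\la v_1,\nu\ra=\la v_2,\nu\ra=1/(2i\rho)$. The line $X+2i\rho\,t\nu$ therefore satisfies \eqref{eq:curve}.

\emph{Case $z_1=z_2=z$.} We move $w_1$ and $w_2$ by the same amount, writing $X=G(z)+\xi$ with $N(\xi)=\la\xi,G'(z)\ra=0$. Here $\gamma_1=\gamma_2=:\gamma$, and \eqref{eq:first} gives $\la\nu,\dot X\ra=2i\rho\,\gamma\dot w$. So it is enough to find a curve with $\dot X\in\C\nu$ and $(\dot X,\dot w)\ne0$, and to rescale it.

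Suppose $\xi\ne0$. Rescaling $\xi$ at fixed $z$, we obtain $\la\nu,\xi\ra=0$. Since $N(G')\ne0$, the vectors $\xi$ and $G'$ are independent. The two constraints thus define a manifold, whose tangent space is given by
\[
\la\xi,\dot\xi\ra=0,\qquad \la G',\dot\xi\ra+\la\xi,G''\ra\dot w=0 .
\]
Take $\dot\xi=\lambda\nu-G'\dot w$, so that $\dot X=\lambda\nu$. The first equation holds, and the second has a solution $(\lambda,\dot w)\ne0$.

Suppose $\xi=0$. Varying $\xi$ at fixed $z$, we see that $\nu$ is orthogonal to all isotropic vectors orthogonal to $G'$. These span the orthogonal complement of $G'$, which is non--degenerate and of dimension at least $3$. Hence $G'\in\C\nu$, and we take the curve $\xi\equiv0$.
\end{proof}

\begin{lemma}\label{lem:infty}
There is a constant $C=C(f)$ such that, if $\max(y_1,y_2)$ is large enough,
\[
|\Im X|\ge\tfrac12|\zeta_1-\overline{\zeta_2}|-C,\qquad\text{where }\zeta_j:=1/z_j .
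\]
\end{lemma}
\begin{proof}
Assume $Y=y_1\ge y_2$. We may suppose $|\Im X|\le e^Y$, and then $X=O(e^Y)$ by \eqref{eq:bdd}. Write $G=\zeta+R(\zeta)$, where $R$ is bounded and holomorphic on $|\zeta|>1$. The divided difference $E$ of $R$ at $\zeta_1,\zeta_2$ (the derivative, if $\zeta_1=\zeta_2$) is $O(e^{-Y})$. For $\xi:=X-\frac12(G(z_1)+G(z_2))$, the equations of $\V$ read
\[
\la\xi,1+E\ra=0,\qquad N(\xi)=-\tfrac14(\zeta_1-\zeta_2)^2N(1+E).
\]
Thus $\la\xi,1\ra=O(1)$. If $\xi^\perp$ is the component of $\xi$ orthogonal to $1$, one square root of $N(\xi^\perp)$ is $\frac i2(\zeta_1-\zeta_2)+O(1)$. For every $Z\in\Ac$,
\[
2\big|\Im\sqrt{N(Z)}\big|^2=|N(Z)|-\Re N(Z)\le|Z|^2-\Re N(Z)=2|\Im Z|^2 .
\]
Hence $|\Im\xi^\perp|\ge\frac12|\Re(\zeta_1-\zeta_2)|-O(1)$. Since $X=\frac12(\zeta_1+\zeta_2)+\xi^\perp+O(1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Let $0<\eps<\min(1,Y)$ and $\kappa:=\pi/(2\pi-2\eps)>1/2$. On the set $\eps<\vt<2\pi-\eps$, $\eps<y_j\le Y$, take
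\[
S(\vt)=2\cos(\kappa(\vt-\pi)),\qquad T(y)=\sinh^{2\kappa}(y-\eps),
\]
and let $\omega_\eps:=S(\vt)\sqrt{T(y_1)T(y_2)}$. Then $S''/S=-\kappa^2$ and $T''/T>4\kappa^2$, so Lemma~\ref{lem:nomin} applies. The quotient $|\Im X|/\omega_\eps$ tends to $+\infty$ when $\vt$ tends to $\eps$ or $2\pi-\eps$, and when some $y_j$ tends to $\eps$. It therefore attains its infimum at a point with $\max(y_1,y_2)=Y$. Moreover, $\omega_\eps\le(\sinh Y)^{2\kappa-1}\omega$. Consequently, on the whole set,
\begin{equation}\label{eq:box}
|\Im X|\ge\Lambda(Y,\eps)\,(\sinh Y)^{1-2\kappa}\,\omega_\eps,
\end{equation}
where $\Lambda(Y,\eps)$ is the infimum of $|\Im X|/\omega$ over the points with $\max(y_1,y_2)=Y$ and $\eps\le\vt\le2\pi-\eps$. Letting $\eps\to0$, we obtain $(\mathrm{ii})$.

To prove $(\mathrm{i})$, take $\eps=Y^{-2}$ and let $Y\to\infty$. Then $(\sinh Y)^{1-2\kappa}\to1$. If $\max(y_1,y_2)=Y$, we have
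\[
\tfrac12|\zeta_1-\overline{\zeta_2}|\ge\tfrac12(|\zeta_1|+|\zeta_2|)\sin(\vt/2)\ge\max\big(\omega,\tfrac12e^Y\sin(\vt/2)\big).
\]
By Lemma~\ref{lem:infty}, $\Lambda(Y,Y^{-2})\ge1-O(Y^2e^{-Y})$, and $(\mathrm{i})$ follows from \eqref{eq:box}.
\end{proof}

\subsection{Distortion, growth and integral means}
For $z\in\D\setminus\{0\}$ and $I\in\cS$, we write $g(z,I):=\Re G(z)+I\,\Im G(z)$.

\begin{corollary}\label{cor:two}
Let $z=e^{-y+i\theta}$, $z'=e^{-y+i\theta'}$ with $y>0$, and let $I,I'\in\cS$. Then
\begin{equation}\label{eq:two}
|g(z,I)-g(z',I')|\ge2\,|I+I'|\,\big|\sin\tfrac{\theta-\theta'}2\big|\,\sinh y .
\end{equation}
In particular, $|\Im G(z)|\ge2|\sin\theta|\sinh y$.
\end{corollary}
\begin{proof}
We may assume $I+I'\ne0$ and, by continuity, $z\ne\overline{z'}$. Let $c=g(z,I)$ and $c'=g(z',I')$. The set $\mathcal N_I:=\{p+i\,Ip\mid p\in A\}$ is a complex subspace of isotropic vectors. We have $G(z)-c\in\mathcal N_I$ and $G(\overline{z'})-c'\in\mathcal N_{-I'}$. Define $p\in A$ by $(I+I')p=I'(c'-c)$. Then $X:=c+p+i\,Ip$ belongs to $c+\mathcal N_I$ and to $c'+\mathcal N_{-I'}$, so $z$ and $\overline{z'}$ are zeros of $N(G-X)$. Since $|\Im X|=|c-c'|/|I+I'|$, Theorem~\ref{thm:min} gives \eqref{eq:two}. The last assertion is the case $z'=\overline z$, $I'=I$.
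\end{proof}

\begin{corollary}\label{cor:growth}
The following assertions hold.
\begin{itemize}
\item[$(\mathrm{i})$] $M(f,r)\le r/(1-r)^2$. Hence $\tau(f)\le1$ and $|a_2|\le2$.
\item[$(\mathrm{ii})$] Under the hypothesis of Theorem~\ref{thm:min}$(\mathrm{ii})$, with $\Lambda>0$, we have $\tau(f)\le1/\Lambda$.
\end{itemize}
\end{corollary}
\begin{proof}
Let $c\in A$ be such that $N(G-c)$ has a non--real zero. This zero is simple, so it extends to a zero $e^{-w(X)}$ of $N(G-X)$, holomorphic for $X$ near $c$. Put $y:=\Re w$. For a unit vector $v\in A$, apply Theorem~\ref{thm:min} to
\[
X=c+i\eps v,\qquad w_1=w(X),\qquad w_2=\overline{w(\overline X)} .
\]
Here $\vt=2\eps\,\partial_vy+O(\eps^2)$. Letting $\eps\to0$, we get $2|\partial_vy|\sinh y\le1$. Since $u=2\cosh y-2$, this says $|\nabla u|\le1$. The estimate holds on $\{u>0\}$ outside the curve $G((-1,1)\setminus\{0\})$, which generic segments avoid. So $u$ is $1$-Lipschitz and $u(c)\le|c|$.

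If $|x|=r>0$, we deduce $(1-r)^2/r=u(f(x)^{-1})\le|f(x)|^{-1}$. Choosing $x$ with $xa_2=r|a_2|$ and letting $r\to0$, we obtain $|a_2|\le2$.

Under the hypothesis of $(\mathrm{ii})$, the same argument gives $|\nabla u|\le1/\Lambda$ near $0$. Thus $u(c)\le|c|/\Lambda$ for small $c$, and $\tau(f)\le1/\Lambda$.
\end{proof}

\begin{lemma}\label{lem:minor}
Let $n\ge1$, $r=e^{-1/n}$, and choose $\theta_n\in[0,\pi]$ with $\|F(re^{i\theta_n})\|=M(f,r)$. There is an absolute constant $C$ such that, for each $K\ge1$,
\[
\int_0^\pi\|F(re^{i\theta})\|\,d\theta\le Cn,\qquad
\int_{\theta\in[0,\pi],\ |\theta-\theta_n|\ge K/n}\|F(re^{i\theta})\|\,d\theta\le\frac{Cn}{K^{1/4}} .
\]
\end{lemma}
\begin{proof}
Let $v\in A$ be a unit vector. For real $t$, write $N(F(z)-tv)=(t-\lambda_+(z))(t-\lambda_-(z))$, where $\lambda_++\lambda_-=2\la F,v\ra$. If $t\ne0$, this function has at most one pair of zeros, and their modulus $s$ satisfies $|t|\le s/(1-s)^2$. Jensen's formula gives
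\[
\frac1{2\pi}\int_0^{2\pi}\sum_\pm\log\Big|1-\frac{\lambda_\pm(re^{i\theta})}t\Big|\,d\theta\le2\int_0^r\mathbf 1_{\{|t|\le s/(1-s)^2\}}\,\frac{ds}s .
\]
We integrate over $\R$ against $|t|^{-1/4}dt$. For $\lambda\in\C$,
\[
\int_\R\log\Big|1-\frac\lambda t\Big|\,\frac{dt}{|t|^{1/4}}\ge\int_0^\infty\log\Big|1-\frac{|\lambda|^2}{t^2}\Big|\,\frac{dt}{t^{1/4}}=\frac{4\pi}3\cot\Big(\frac{3\pi}8\Big)|\lambda|^{3/4}.
\]
Summing over an orthonormal basis of vectors $v$, we obtain
\begin{equation}\label{eq:mean}
\int_0^{2\pi}\|F(re^{i\theta})\|^{3/4}d\theta\le C\int_0^r\Big(\frac s{(1-s)^2}\Big)^{3/4}\frac{ds}s\le C'n^{1/2}.
\end{equation}
Since $\|F(re^{i\theta})\|\le n^2$, the first estimate follows.

Let $\theta\in[0,\pi]$. Choose points $c=g(re^{i\theta},I)$ and $c'=g(re^{i\theta_n},I')$ of least modulus on their spheres. Then $|c'|\le|c|=1/\|F(re^{i\theta})\|$. We also have $c'=g(re^{-i\theta_n},-I')$, and one of $|I+I'|$, $|I-I'|$ is at least $\sqrt2$. Since $\sin\frac{\theta+\theta_n}2\ge|\sin\frac{\theta-\theta_n}2|$, inequality \eqref{eq:two} gives in both cases
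\[
2|c|\ge|c-c'|\ge\frac{2\sqrt2}{\pi n}\,|\theta-\theta_n| .
\]
Hence $\|F(re^{i\theta})\|\le3n^2/K$ if $|\theta-\theta_n|\ge K/n$. Together with \eqref{eq:mean}, this proves the second estimate.
\end{proof}

\section{Functions of maximal growth}\label{sec:max}

\begin{theorem}\label{thm:rigid}
If $\tau(f)=1$, then $f$ is a Koebe function.
\end{theorem}

We need three lemmas. A point of $\V$ will be called \emph{extremal} if $0<\vt<2\pi$ and $|\Im X|=\omega$. We write $\Psi_0:=\log(|\Im X|/\omega)\ge0$. This is the function \eqref{eq:Psi} for $S=2\sin(\vt/2)$ and $T=\sinh$.

\begin{lemma}\label{lem:b1}
We have $|b_1|\le1$. If $b_1=\pm1$, then $b_k=0$ for all $k\ge2$.
\end{lemma}
\begin{proof}
Let $I\in\cS$, $t\in\C_I$ with $0<|t|=r<1$, and $\theta\in(0,\pi)$. Put $U_k(\theta):=\sin k\theta/\sin\theta$. Applied with $I'=I$ to the points $te^{\pm I\theta}$ of $\C_I$, inequality \eqref{eq:two} becomes
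\begin{equation}\label{eq:slice}
\Big|1-\sum_{k\ge1}U_k(\theta)\,t^{k+1}b_k\Big|\ge1-r^2 .
\end{equation}
Choosing $t^2b_1=r^2|b_1|$ and letting $r\to0$, we get $|b_1|\le1$.

Suppose that $b_1=\pm1$ and that $b_m$ is the first non--zero coefficient with $m\ge2$. Choose $I$ with $b_m\in\C_I$, and $t_0\in\C_I$ with $t_0^2b_1=1$. Set $\beta:=t_0^{m+1}b_m\in\C_I$. For $\lambda\in\R$, insert in \eqref{eq:slice}
\[
t=rt_0e^{I\eps},\qquad \eps=\lambda r^{m-1}U_m(\theta).
\]
The component orthogonal to $1$ of the left--hand quantity is $O(r^{m+1})$, so it changes the modulus only by $O(r^{2m+2})$. Expanding the real component, we find, uniformly in $\theta$,
\[
\sum_{k\ge m}U_k(\theta)r^{k+1}\la t_0^{k+1}b_k,1\ra\le r^{2m}U_m(\theta)^2\big(2\lambda^2-(m+1)\lambda\la I\beta,1\ra\big)+O(r^{2m+1}).
\]
The terms of order $r^{m+1}$ give $U_m(\theta)\la\beta,1\ra\le0$. Since $U_m$ changes sign, $\la\beta,1\ra=0$. Next we integrate against $\sin^2\theta\,d\theta$ on $(0,\pi)$. The left--hand side has integral zero, so $2\lambda^2\ge(m+1)\lambda\la I\beta,1\ra$ for all $\lambda$. Thus $\la I\beta,1\ra=0$ and $\beta=0$, a contradiction.
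\end{proof}

\begin{lemma}\label{lem:hopf}
If $\tau(f)=1$, there are extremal points with $y_1$ arbitrarily large.
\end{lemma}
\begin{proof}
Suppose that there are none with $y_1\ge Y-1$, for some $Y\ge2$. We show that $\Psi_0$ has a positive lower bound on the set $\{y_1=Y,\ y_2\le Y\}$. By Corollary~\ref{cor:growth}$(\mathrm{ii})$, this implies $\tau(f)<1$.

We first consider small $\vt$. For small $\delta>0$, define $S$ and $T$ by
\begin{gather*}
S''=(-\tfrac14+2\delta)S,\qquad S(0)=0,\qquad S'(0)=1,\\
T''=(1-4\delta)T,\qquad T(Y)=\sinh Y,\qquad T'(Y)=\cosh Y .
\end{gather*}
These satisfy the hypotheses of Lemma~\ref{lem:nomin} for $0<\vt\le\pi$ and $|y_j-Y|\le1$, with $q_j=\delta$. The corresponding function is $\Psi=\Psi_0-h$, where
\[
h=\log\frac{S(\vt)}{2\sin(\vt/2)}+\frac12\sum_j\log\frac{T(y_j)}{\sinh y_j}.
\]
The first term lies between $0$ and $C\delta\vt^2$. Moreover,
\[
\sinh y-T(y)=4\delta\int_Y^y\sinh(y-s)T(s)\,ds .
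\]
Hence $\log(T/\sinh)\le0$ on $[Y-1,Y+1]$, and $\log(T/\sinh)\le-c\delta$ at $Y\pm1$. Here $c,C>0$ do not depend on $\delta$.

Fix $\vt_0\in(0,\pi)$ with $C\vt_0^2\le c/4$, and consider the box $0<\vt\le\vt_0$, $|y_j-Y|\le1$. On the faces $y_j=Y\pm1$ we have $\Psi\ge-h\ge c\delta/4$. On the face $\vt=\vt_0$, the function $\Psi_0$ has a positive lower bound by compactness. So $\Psi\ge c\delta/4$ there too, once we fix $\delta$ small enough. Replace $S(\vt)$ by the smaller function $S(\vt-\eps)$, apply Lemma~\ref{lem:nomin} on $\vt>\eps$, and let $\eps\to0$. We get $\Psi\ge c\delta/4$ in the whole box. Therefore
\begin{equation}\label{eq:corner}
\Psi_0\ge c\delta/8\quad\text{if $y_1=Y$, $y_2$ is close to $Y$ and $0<\vt\le\vt_0$.}
\end{equation}
By conjugation, the same holds for $2\pi-\vt_0\le\vt<2\pi$.

Now take a sequence in $\V$ with $y_1=Y$, $y_2\le Y$, $0<\vt<2\pi$ and $\Psi_0\to0$. By \eqref{eq:bdd} and the boundedness of $G(z)-1/z$, we may assume that $X$, $z_1$ and $G(z_2)$ converge. If $\Im X$ has a non--zero limit, so does $\omega$, and we obtain an extremal point with $y_1=Y$. This was excluded.

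Hence $X$ tends to some $c_0\in A$, and $u(c_0)=2\cosh Y-2$. The point $c_0$ belongs to $\Sigma(\lim G(z_2))$, so it is a limit of points of the spheres $\Sigma(G(z_2))$. Since $u$ is continuous, $y_2\to Y$. The limit is then a point of $\V$ with $\Im X=0$, so $\vt$ accumulates only at $0$ and $2\pi$. This contradicts \eqref{eq:corner}.
\end{proof}

\begin{lemma}\label{lem:line}
If there is an extremal point with $z_1\ne z_2$, then $b_k=0$ for all $k\ge2$.
\end{lemma}
\begin{proof}
\emph{Step 1: the equality propagates along a line.} Let $X_0$ be the parameter of the extremal point. As in the first case of Lemma~\ref{lem:nomin}, $w_1$ and $w_2$ are holomorphic functions of $X$ near $X_0$, and the vectors $v_j=\gamma_j\nabla w_j$ are isotropic. So $\Psi_0$ is a smooth non--negative function of $X$. By \eqref{eq:first}, twice its complex gradient is $E=\nu/(i\rho)-v_1-v_2$. Non--negativity gives $|E|^2\le C\Psi_0$ near $X_0$.

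Let $\psi(t):=\Psi_0(X_0+t\nu)$ for small $t\in\C$. The vector $\nu$ is constant along this line. Put $\ell_j:=\la v_j,\nu\ra=\gamma_j\dot w_j$. Then $\ell_1+\ell_2=1/(i\rho)-2\partial_t\psi$. From $\la v_1-v_2,v_1+v_2\ra=0$ we get $\ell_1-\ell_2=O(|E|)$. Here $q_j=0$ and $k'<0$, so \eqref{eq:second} reads
\[
\Delta\psi=-\rho^{-2}+|\ell_1+\ell_2|^2+|\ell_1-\ell_2|^2+k'|\dot w_1-\dot w_2|^2\le C|\nabla\psi|+C\psi .
\]
By the strong minimum principle, $\psi\equiv0$. Hence $E=0$ on the line and $\ell_1=\ell_2\ne0$. The last formula then gives $\dot w_1=\dot w_2$. It follows that $\gamma_1=\gamma_2$, that is, $y_1=y_2$.

Therefore $w_1=w+i\varphi$ and $w_2=w-i\varphi$, where $w$ is a non--constant holomorphic function of $t$, $\varphi$ is a real constant and $\sin\varphi\ne0$. The equality $|\Im X|=\omega=\Im(2\cosh w)$ shows that $X=c+2\cosh w\;\nu$ for some $c\in A$. By the identity principle, for every $z\in\D\setminus\{0\}$ the roots $\lambda$ of $N(G(z)-c-\lambda\nu)$ are $ze^{\pm i\varphi}+z^{-1}e^{\mp i\varphi}$. In other words,
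\begin{equation}\label{eq:W}
G=c+\cos\varphi\,(z^{-1}+z)\,\nu+W,\qquad \la W,\nu\ra=0,\qquad N(W)=\sin^2\varphi\,(z^{-1}-z)^2 .
\end{equation}

\emph{Step 2: the case $\cos\varphi=0$.} Write $W=(z^{-1}-z)(1+d_1z+d_2z^2+\cdots)$. By \eqref{eq:W}, $2\la d_2,1\ra=-|d_1|^2$. So $\la b_1,1\ra=\la d_2,1\ra-1\le-1$. By Lemma~\ref{lem:b1}, $b_1=-1$ and $b_k=0$ for $k\ge2$.

\emph{Step 3: the case $\cos\varphi\ne0$.} The variable $p=z+z^{-1}$ identifies the lower half of $\D$ with the upper half--plane. As a function of $p$, $W$ is bounded near $(-2,2)$, so it has non--tangential limits $W(p)$ at almost every point of this interval. We have $\Im W(p)\ne0$, because $N(W(p))=\sin^2\varphi\,(p^2-4)<0$. Let $p_1>p_2$ be two such points, with $(p_1,p_2)$ in the open ellipse
\[
\mathcal E:\qquad\frac{(p_1+p_2)^2}{16\cos^2\varphi}+\frac{(p_1-p_2)^2}{16\sin^2\varphi}<1 .
\]
There are $\eta\in\R$ and $\sigma>0$ such that
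\[
(p-p_1)(p-p_2)=(p-\eta\cos\varphi)^2-(4-\eta^2)\sin^2\varphi+\sigma .
\]
Suppose that $\Im W(p_1)$ and $\Im W(p_2)$ are not positive multiples of each other. Then there is a unit vector $v\in A$, orthogonal to $\nu$, with $\la\Im W(p_1),v\ra>0>\la\Im W(p_2),v\ra$. By \eqref{eq:W},
\[
N(G-c-\eta\nu-\eps v)+\sigma-\eps^2=(p-p_1)(p-p_2)-2\eps\la W(p),v\ra .
\]
Substitute $p=p_j+\eps s$ and divide by $\eps$. As $\eps\to0^+$, the right--hand side tends to $(p_j-p_{3-j})s-2\la W(p_j),v\ra$, locally uniformly for $\Im s>0$. For both values of $j$, this limit has a zero with $\Im s>0$. By Hurwitz's theorem, for small $\eps$ we get two distinct zeros in the upper half--plane. After conjugation, this contradicts Lemma~\ref{lem:zeros}$(\mathrm{ii})$ for $G$.

The ellipse $\mathcal E$ is open, symmetric in $p_1,p_2$, and projects onto $(-2,2)$. So the direction of $\Im W(p)$ is almost everywhere constant near each point of $(-2,2)$. It is therefore almost everywhere equal to a fixed unit vector $m$.

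The component of $W$ orthogonal to $m$ is bounded near $\partial\D$, has real boundary values, and has at most a simple pole at $0$. Hence it equals $(z+z^{-1})B_1+B_0$ with $B_0,B_1\in A$. On the real axis $|W|^2=N(W)$ tends to $0$ at $\pm1$, so $B_0=B_1=0$. Thus $W=\pm\sin\varphi\,(z^{-1}-z)\,m$, and the lemma follows from \eqref{eq:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
We claim that $b_k=0$ for $k\ge2$. By Lemmas~\ref{lem:hopf} and~\ref{lem:line}, we may assume that there are extremal points with $z_1=z_2=re^{i\theta}$ and $r$ arbitrarily small. At these points
\[
|\Im X|=(r^{-1}-r)|\sin\theta|\ne0 .
\]
The vector $\xi=X-G(z_1)$ is isotropic and orthogonal to $-z_1^2G'(z_1)=1+O(r^2)$. Let $\perp$ denote components orthogonal to $1$. Since $|\xi|^2=2|\Im\xi|^2$ and $\la\xi,1\ra=O(r^2|\xi|)$, we have
\[
|\la\xi,1\ra|\le Cr^2|\Im\xi^\perp|\le C'r^2\big(|\Im X^\perp|+r|\sin\theta|\big).
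\]
By the Cauchy--Schwarz inequality,
\[
|\la\Im G(z_1),1\ra|\le(1+O(r^4))|\Im X|+O(r^3)|\sin\theta| .
\]
The left--hand side equals $(r^{-1}-r\la b_1,1\ra+O(r^2))|\sin\theta|$. Letting $r\to0$, we get $\la b_1,1\ra\ge1$, and the claim follows from Lemma~\ref{lem:b1}.

The coefficients $b_0,b_1$ lie in a subalgebra isomorphic to $\q$, over which polynomials split into linear factors \cite[Sect.~16]{Lam}. So $zG(z)=(1-zp)(1-zq)$, with $p,q$ in this subalgebra. Since $z^2N(G)=N(1-zp)N(1-zq)$ has no zeros in $\D$, we have $|p|,|q|\le1$. From $F=G^{-1}$ we obtain
\[
a_n=\sum_{j=0}^{n-1}q^jp^{n-1-j} .
\]
The estimate $M(f,r)\le\sum_n|a_n|r^n$ gives $\limsup_n|a_n|/n\ge\tau(f)=1$. In particular $|p|=|q|=1$, since otherwise the $a_n$ are bounded. Then $|a_n|/n=|n^{-1}\sum_{j<n}q^jp^{-j}|$. This converges to the norm of the orthogonal projection of $1$ onto the fixed space of the isometry $h\mapsto qhp^{-1}$. That norm must be $1$, so $p=q$ and $a_n=np^{n-1}$.
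\end{proof}

\section{Asymptotic behavior of the coefficients}\label{sec:coeff}

We keep the notation $\theta_n$ of Lemma~\ref{lem:minor}. The argument depends on whether $n\sin\theta_n$ is bounded or not. In the second case we use the following form of the theorems of Koebe and de Branges \cite{D,dB}: if $\psi=\sum_kc_kz^k$ is univalent and zero--free on $\D$, then $|c_k|\le k|c_1|\le4k|c_0|$ for $k\ge1$.

\begin{lemma}\label{lem:half}
Let $\phi$ be univalent and zero--free on the half--plane $\Re w>0$. Suppose that $|\phi(w)|\le\tau/(\Re w)^2$ and that $\phi$ is integrable on the line $\Re w=1$. Then
\[
L(\phi):=\frac1{2\pi}\int_\R\phi(1+is)\,e^{1+is}\,ds\quad\text{satisfies}\quad|L(\phi)|\le\tau .
\]
\end{lemma}
\begin{proof}
For $k\geq 1$ and $m=2k$, let $c_k$ be the $k$-th Taylor coefficient of $\phi\big(m\frac{1-z}{1+z}\big)$. Then $k|c_k|\le4k^2|\phi(m)|\le\tau$. This function is bounded inside the circle corresponding to $\Re w=1$. Cauchy's formula on that circle gives
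\[
kc_k=\frac1{2\pi}\int_\R\phi(w)\Big(\frac{m+w}{m-w}\Big)^{m/2}\frac{m^2}{m^2-w^2}\,ds\qquad(w=1+is).
\]
By dominated convergence, the right--hand side tends to $L(\phi)$ as $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:nonreal}
Let $n$ run through a sequence tending to infinity, and let $f\in\U$ be allowed to depend on $n$. Suppose that $n\sin\theta_n\to\infty$ and that, for some $\tau\ge0$,
\[
\limsup_n\,n^{-2}M(f,e^{-s/n})\le\tau/s^2\quad\text{for every }s>0 .
\]
Then $\limsup_n|a_n|/n\le\tau$.
\end{proposition}
\begin{proof}
We may assume that $|a_n|/n$ converges to its upper limit. The functions $F_n(w):=n^{-2}F(e^{i\theta_n-w/n})$ are locally bounded on $\Re w>0$ by Corollary~\ref{cor:growth}. Passing to a subsequence, they converge to a function $F_\infty$ with $\|F_\infty(w)\|\le\tau/(\Re w)^2$. For $w$ in a compact set and $n$ large, the point $z=e^{i\theta_n-w/n}$ belongs to $\D^+$.

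By Corollary~\ref{cor:two}, $n^2|\Im G(z)|\to\infty$. Hence $\Sigma(F(z))$ contains a point $c=o(n^2)$. Since $N(F(z))=2\la F(z),c\ra-|c|^2$, we obtain $N(F_\infty)=0$.

Let $v\in A$ be a unit vector and suppose that $h_v:=\la F_\infty,v\ra$ is not identically zero. It is then non--constant, because it decays. For real $s\ne0$,
\[
N(F_n-sv)+s^2\longrightarrow-2s\,(h_v-s).
\]
By Lemma~\ref{lem:zeros}$(\mathrm{ii})$ and Hurwitz's theorem, \emph{$h_v$ takes each non--zero real value at most once.}

We claim that \emph{$h_v$ has no zeros.} Otherwise, $h_v$ takes all small real values near one of its zeros. On a half--plane $\Re w>x_0$, with $x_0$ large, $h_v$ is small and so takes no non--zero real value. Being open, it takes no real value at all there. Thus $\Im h_v$ is a harmonic function of constant sign on this half--plane. By Harnack's inequality, $|\Im h_v(x)|\ge C^{-1}/x$ for large real $x$. This contradicts $h_v(x)=O(x^{-2})$.

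Suppose that $F_\infty(w_0)\ne0$ for some $w_0$. The real and imaginary parts of this isotropic vector span a plane $\Pi\subset A$. For $v$ orthogonal to $\Pi$ we have $h_v(w_0)=0$, and hence $h_v\equiv0$. So $F_\infty$ takes isotropic values in $\Pi\otimes\C$. For a suitable orthonormal basis $v_1,v_2$ of $\Pi$, this gives
\[
F_\infty=\phi\cdot\frac{v_1-iv_2}2,\qquad|\phi|=\|F_\infty\| .
\]
If $v=v_1\cos t+v_2\sin t$, then $h_v=e^{-it}\phi/2$. As $t$ is arbitrary, $\phi$ is zero--free and univalent. It is integrable on $\Re w=1$, by Lemma~\ref{lem:minor} and Fatou's lemma. If $F_\infty\equiv0$, we set $\phi:=0$.

Since $a_n\in A$, Cauchy's formula reads $a_n=\frac1\pi\Re\int_0^\pi F(z)z^{-n}d\theta$, where $z=e^{-1/n+i\theta}$. By Lemma~\ref{lem:minor}, for fixed $K$ and large $n$,
\[
\frac{a_n}n=\frac1\pi\,\Re\Big(e^{-in\theta_n}\int_{-K}^KF_n(1+is)\,e^{1+is}\,ds\Big)+O(K^{-1/4}).
\]
We have $|\Re(\lambda(v_1-iv_2))|=|\lambda|$ for every $\lambda\in\C$. Letting first $n\to\infty$ and then $K\to\infty$, we get $|a_n|/n\to|L(\phi)|$. Lemma~\ref{lem:half} completes the proof.
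\end{proof}

\begin{proposition}\label{prop:real}
Let $f\in\U$ be fixed, and let $n$ run through a sequence tending to infinity along which $n\sin\theta_n$ is bounded. Then $\limsup_n|a_n|/n\le\tau(f)$.
\end{proposition}
\begin{proof}
Passing to a subsequence, and replacing $f(x)$ by $-f(-x)$ if necessary, we may assume that $|a_n|/n$ converges to its upper limit and that $n\theta_n$ is bounded. We may also assume that $F_n(w):=n^{-2}F(e^{-w/n})$ converges on $\Re w>0$ to a function $F_\infty$. This limit satisfies $\|F_\infty(w)\|\le\tau(f)/(\Re w)^2$.

For $x\in(-1,1)$, compose $F$ with the automorphism $(z+x)/(1+xz)$ and normalize it by a similarity of $A$. The result is the stem function of an element of $\U$. The bound on its second coefficient in Corollary~\ref{cor:growth} gives
\begin{equation}\label{eq:a2}
\big|\tfrac12(1-x^2)F''(x)-xF'(x)\big|\le2|F'(x)| .
\end{equation}
Hence $(\log|F'|)'\le(4+2x)/(1-x^2)$. So $(1-x)^3|F'(x)|/(1+x)$ is non--increasing, and it has a limit $\mu\ge0$ as $x\to1$. For real $w>0$, this fact and \eqref{eq:a2} yield
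\[
|F_\infty'(w)|=2\mu/w^3,\qquad|wF_\infty''(w)+F_\infty'(w)|\le2|F_\infty'(w)| .
\]
Differentiating the first relation, we get $\la wF_\infty''+F_\infty',F_\infty'\ra=-2|F_\infty'|^2$. The second relation then forces $wF_\infty''+F_\infty'=-2F_\infty'$. Since $F_\infty$ decays, $F_\infty(w)=B/w^2$ for some $B\in A$, and $|B|\le\tau(f)$.

By Lemma~\ref{lem:minor}, for fixed large $K$,
\[
\frac{a_n}n=\frac1{2\pi}\int_{-K}^KF_n(1+is)\,e^{1+is}\,ds+O(K^{-1/4}).
\]
Since $L(w^{-2})=1$, we conclude that $a_n/n\to B$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Every sequence of indices has a subsequence along which $n\sin\theta_n$ is bounded or tends to infinity. Proposition~\ref{prop:real}, and Proposition~\ref{prop:nonreal} with $\tau=\tau(f)$, give $\limsup_n|a_n|/n\le\tau(f)$. The opposite inequality follows from $M(f,r)\le\sum_n|a_n|r^n$, and $\tau(f)\le1$ by Corollary~\ref{cor:growth}. This proves $(\mathrm{i})$.

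Point $(\mathrm{ii})$ follows from $(\mathrm{i})$ and Theorem~\ref{thm:rigid}. Finally, a Koebe function has $|a_n|=n$ for all $n$, while every other $f\in\U$ has $|a_n|<n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
If the statement fails for some $\eps$, there is a sequence of functions in $\U$ and of indices $n$ with $n\sin\theta_n\to\infty$ and $|a_n|>(1+\eps)n$. By Corollary~\ref{cor:growth}, the hypotheses of Proposition~\ref{prop:nonreal} hold with $\tau=1$. This is a contradiction.
\end{proof}

\begin{remark}
Suppose that $\limsup_n\sup_{f\in\U}|a_n|/n$ were larger than $1$. By Theorem~\ref{uniform}, the functions responsible would attain their maximum modulus on $|x|=e^{-1/n}$ within distance $O(1/n)$ of the points $\pm1$. This is the only case in which our argument is not uniform in $f$.
\end{remark}

\end{document}
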